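\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbf H}
\newcommand{\bE}{\mathbf E}
\newcommand{\bB}{\mathbf B}
\newcommand{\bw}{\mathbf w}
\newcommand{\bc}{\mathbf c}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Time-Dependent Thermoelectric Model]
{Regularity and Blow-up for a Time-Dependent Thermoelectric Model}
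\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the evolution model of induction heating, in which the quasi-static Maxwell equations are coupled to the heat equation through a conductivity $\sigma(u)$ lying between two positive constants. We construct a smooth conductivity of this kind, with $z\sigma'(z)$ bounded, for which the temperature and the magnetic field blow up in finite time from smooth data. In the opposite direction, if $z\sigma'(z)$ is small at infinity, or if $\sigma$ has a limit at infinity, we prove that all weak solutions in three dimensions are regular. This gives unique global classical solutions for data of any size under Neumann or Robin conditions on the temperature.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The system}\

We ask whether singularities can form in solutions of
\begin{equation}\label{sys}
\left\{\begin{aligned}
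&\p_t\bH+\nabla\times[\sigma(u)^{-1}\nabla\times\bH]=\mathbf 0,\qquad \nabla\cdot\bH=0,\\
&\p_tu-\Delta u=\sigma(u)^{-1}|\nabla\times\bH|^2 .
\end{aligned}\right.
\end{equation}
Here $\bH$ is the magnetic field in a conductor $\Omega$, $u$ is the temperature, and the conductivity satisfies
\begin{equation}\label{bounds}
\sigma\in C(\R),\qquad 0<\sigma_1\le\sigma\le\sigma_2<\infty .
\end{equation}
The conductor is a smooth bounded domain in $\R^3$ or in $\R^2\times\mathbb T$, $\mathbb T=\R/\mathbb Z$, with outer normal $\nu$. We impose
\begin{equation}\label{data}
(u,\bH)|_{t=0}=(u_0,\bH_0),\qquad \p_\nu u+\kappa u=\psi^0\ \text{ on }\p\Omega,
\end{equation}
with a constant $\kappa\ge0$, together with one of the conditions
\begin{align}
&\nu\cdot\bH=0,\quad \nu\times[\sigma(u)^{-1}\nabla\times\bH]=\nu\times\bE^0&&\text{on }\p\Omega,\label{bcE}\\
&\nu\times\bH=\nu\times\bH^0&&\text{on }\p\Omega.\label{bcT}
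\end{align}
By \emph{smooth data} we mean that all given functions are $C^\infty$ up to the boundary, that $\nabla\times\bE^0=\mathbf 0$ and $\nabla\cdot\bH_0=0$, and that $\bH_0$ satisfies the first condition in \eqref{bcE}, respectively \eqref{bcT}.

The model is due to Yin \cite{Yin94}, who constructed global weak solutions; see also \cite{Yin97,Yin98}. Its steady states are well understood under \eqref{bounds} alone. Kang and Kim \cite{KK02,KK11} proved that they are H\"older continuous. Pan and Zhang \cite{PZ} obtained existence and regularity for large data under \eqref{bcE} and \eqref{bcT}, on domains of arbitrary topology. Partial regularity in higher dimensions was studied by Hong, Tonegawa and Yassin \cite{HTY}. The proofs of full regularity use that a steady electric field is locally a gradient, so that the De Giorgi--Nash theorem applies to its potential. The same fact underlies the regularity theory of the time-dependent thermistor problem, in which induction is neglected \cite{YL,LY,Xu}. The blow-up results that we know for models of Joule heating, such as \cite{AC,Lacey,Yin98}, concern conductivities that violate \eqref{bounds}.

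In \eqref{sys} the electric field is not a gradient. The first equation is a genuine parabolic system with a coefficient that is a priori only measurable, and the heat source is only in $L^1$. Kang, Kim and Minut \cite{KKM} proved H\"older continuity for the linear system when the coefficient is independent of time or has some regularity in time; see also \cite[Section 7]{KK11}. The energy estimates give no such information on $\sigma(u)$. To our knowledge it has remained open whether \eqref{bounds} implies regularity for \eqref{sys}, and regularity for large three-dimensional data was not known even for monotone $\sigma$.

We show that the answer depends on how fast $\sigma$ oscillates at high temperature. The positive result uses the sign of the heat source. The infimum of $u$ on a shrinking backward cylinder increases, and it grows at most like a power of the inverse radius. By the weak Harnack inequality, its increments control the oscillation of $u$ in measure. If $\sigma$ oscillates slowly, $\sigma(u)$ is therefore almost constant on most scales, and this is enough for Campanato's iteration.

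The counterexample is a current filament that collapses onto a line. For linear equations and systems, self-similar singularities can be produced by prescribing the coefficients as functions of $(x,t)$; see Caffarelli and Stefanelli \cite{CS}, Mooney \cite{Mo} and Silvestre \cite{Si}. Our starting point, Lemma \ref{eigen}, is of the same kind. The difficulty is to make the temperature generate such a coefficient through one bounded function of one variable. We let heat diffuse much faster than the field. As the planar Green function is logarithmic, the temperature of the filament is then a large multiple of the dissipated power, plus a bounded profile. We make the resistivity constant outside a sequence of widely separated temperature windows. The temperature is held in one window, near the minimum of the power curve, and there it produces the desired coefficient. The filament contracts, the power rises, and the temperature passes to the next window. The windows are defined inductively, and each one corrects the errors left by the earlier ones.

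\subsection{Main results}\

Set
$$
\omega_\infty(\sigma)=\limsup_{z\to+\infty}\ \osc_{[z,2z]}\sigma .
$$
This number vanishes if $\sigma$ has a limit at $+\infty$, in particular if $\sigma$ is eventually monotone. If $\sigma\in C^1$, it is at most $\limsup_{z\to+\infty}|z\sigma'(z)|$.

\begin{Thm}\label{main1}
There is $\epsilon_0=\epsilon_0(\sigma_1,\sigma_2)>0$ such that the following holds whenever $\sigma$ satisfies \eqref{bounds} and $\omega_\infty(\sigma)\le\epsilon_0$.
\begin{itemize}
\item[(i)] Every distributional solution of \eqref{sys} in an open subset of $\R^3\times\R$ with $u\in L^1_{\rm loc}$ and $\bH,\nabla\bH\in L^2_{\rm loc}$ is locally H\"older continuous. It is smooth if $\sigma$ is smooth.
\item[(ii)] For all smooth data and all $T>0$, the problem \eqref{sys}, \eqref{data} with \eqref{bcE} or \eqref{bcT} has a weak solution, and every weak solution is H\"older continuous on $\overline\Omega\times[0,T]$.
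\item[(iii)] This solution is unique if $\sigma$ is locally Lipschitz, and it is smooth on $\overline\Omega\times(0,T]$ if $\sigma$ is smooth.
\end{itemize}
\end{Thm}

\begin{Thm}\label{main2}
There are a function $\sigma\in C^\infty(\R)$ satisfying \eqref{bounds} and
\begin{equation}\label{symbol}
\sup_{z\in\R}|z^n\sigma^{(n)}(z)|<\infty\qquad\text{for all }n\ge1,
\end{equation}
a time $t_*<\infty$, and a smooth solution of \eqref{sys} on $\R^3\times[0,t_*)$, independent of $x_3$, such that:
\begin{itemize}
\item[(i)] $u(\cdot,0)=0$, and $\bH(\cdot,0)$ has compact support in $x'=(x_1,x_2)$;
\item[(ii)] for some $C>0$ and all $t$ close to $t_*$,
$$
u(0,t)\ge C^{-1}(t_*-t)^{-1/6},\qquad \sup_{|x'|<1}|\bH(x,t)|\ge C^{-1}(t_*-t)^{-1/12};
$$
\item[(iii)] the solution is smooth up to $t=t_*$ in $\{x'\ne0\}$.
\end{itemize}
In particular, in the wire $\{|x'|<1\}\times\mathbb T$ blow-up occurs for smooth data under either \eqref{bcE} or \eqref{bcT}, with a Dirichlet, Neumann or Robin condition for $u$.
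\end{Thm}

Thus the regularity of steady states under \eqref{bounds} has no analogue for the evolution. Smallness of $z\sigma'(z)$ at infinity prevents singularities, and boundedness does not. We do not address two further questions. Under a Dirichlet condition for $u$, Theorem \ref{main1} gives interior regularity only. Also, our singular set is a straight line, and we do not construct a singularity compactly contained in a domain of $\R^3$.

Section 2 recalls some linear estimates, and Section 3 contains the proof of Theorem \ref{main1}. In Section 4 we construct the model filament and its resistivity profile. Theorem \ref{main2} is proved in Section 5.

\section{Preliminaries}

We write $Q_r=B_r(x_0)\times(t_0-r^2,t_0)$, $\Omega_T=\Omega\times(0,T)$ and $\jb y=(1+|y|^2)^{1/2}$. H\"older exponents refer to the parabolic distance.

Let $\mathbf V$ be the space of $\bw\in H^1(\Omega,\R^3)$ with $\nu\cdot\bw=0$ on $\p\Omega$ in case \eqref{bcE}, and with $\nu\times\bw=\mathbf 0$ in case \eqref{bcT}. We put $\bH^0=\mathbf 0$ in the first case and $\bE^0=\mathbf 0$ in the second. By Gaffney's inequality, $\|\bw\|_{L^2}+\|\nabla\times\bw\|_{L^2}+\|\nabla\cdot\bw\|_{L^2}$ is an equivalent norm on $\mathbf V$; see \cite[Chapter IX]{DL}.

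For $f\in L^1(\Omega_T)$ let $\Gamma f$ be the Duhamel solution of $v_t-\Delta v=f$, $\p_\nu v+\kappa v=0$, $v|_{t=0}=0$. The Gaussian bounds for the Green function and its derivatives \cite[Chapter IV]{LSU} have the following standard consequences. The operator $\Gamma$ is compact on $L^1(\Omega_T)$ and bounded from $L^{10/7}(\Omega_T)$ to $L^{10/3}(\Omega_T)$. Moreover, by summation over dyadic cylinders,
\begin{equation}\label{morrey}
\sup_{Q_r}\ r^{-3-1/4}\iint_{Q_r\cap\Omega_T}|f|<\infty\quad\Longrightarrow\quad \Gamma f\text{ is H\"older continuous on }\overline{\Omega_T}.
\end{equation}
The same implication holds locally for the heat potential in $\R^3$.

A Riemannian metric $g$ on a ball of $\R^3$ is called \emph{admissible} if $\frac12I\le g\le2I$ and its Lipschitz constant is at most $1$. We call $w\in L^1$, $w\ge0$, a \emph{supersolution} if all truncations $\min(w,k)$ are weak supersolutions of $\p_t-\Delta_g+\mathbf b\cdot\nabla$, where $g$ is admissible and $|\mathbf b|\le1$. The weak Harnack inequality \cite{Tr}, applied to the truncations, reads as follows.

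\begin{Lem}\label{harnack}
If $w$ is a supersolution in $Q_{2r}$, $r\le1$ and $0<\tau\le\frac12$, then
$$
r^{-5}\int_{t_0-r^2}^{t_0-2\tau^2r^2}\!\!\int_{B_r(x_0)}w\le C(\tau)\essinf_{Q_{\tau r}}w .
$$
\end{Lem}

We also need Schauder estimates that require no regularity in time \cite{Br,Li,Lo}.

\begin{Lem}\label{schauder}
Let $n\ge0$, and let $z$ be a smooth solution of $z_t-b\Delta z=f$ in $Q_1$, where $b\ge K^{-1}$ and $\|b\|_{L^\infty_tC^{n,1/2}_x}\le K$. Then
$$
\|z\|_{L^\infty_tC^{n+2,1/2}_x(Q_{1/2})}\le C(n,K)\big(\|z\|_{L^\infty(Q_1)}+\|f\|_{L^\infty_tC^{n,1/2}_x(Q_1)}\big).
$$
The estimate also holds for cylinders cut off at an initial time, if the $C^{n+2,1/2}$ norm of the initial value is added on the right.
\end{Lem}

\section{Existence, Regularity and Uniqueness of Weak Solutions}

\subsection{Existence}\

Let $\bar u$ be the solution of the homogeneous heat equation with the data \eqref{data}. It is H\"older continuous on $\overline{\Omega_T}$ and smooth for $t>0$.

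\begin{Def}
A weak solution is a pair $(u,\bH)$ with $\bH-\bH^0\in L^2(0,T;\mathbf V)\cap C([0,T];L^2)$, $\nabla\cdot\bH=0$, $\bH(0)=\bH_0$ and $u=\bar u+\Gamma(\sigma(u)^{-1}|\nabla\times\bH|^2)$, such that
\begin{equation}\label{weak}
\frac d{dt}\int_\Omega\bH\cdot\bw+\int_\Omega[\sigma(u)^{-1}\nabla\times\bH-\bE^0]\cdot\nabla\times\bw=0\qquad\text{for all }\bw\in\mathbf V .
\end{equation}
\end{Def}

Existence is essentially known \cite{Yin94}. We include the argument for our boundary conditions.

\begin{Prop}\label{exist}
Under \eqref{bounds} a weak solution exists for all smooth data.
\end{Prop}

\begin{proof}
Given $z\in L^1(\Omega_T)$, replace $\sigma(u)$ by $\sigma(z)$ in \eqref{weak} and add the term $\int(\nabla\cdot\bH)(\nabla\cdot\bw)$. By Gaffney's inequality and Lions' theorem there is a unique solution $\bH_z$, bounded in $L^2(0,T;H^1)$ independently of $z$. Take $\bw=\nabla\varphi$, where $\varphi$ is a Neumann eigenfunction of the Laplacian in case \eqref{bcE} and a Dirichlet eigenfunction in case \eqref{bcT}. Then $\int\varphi\,\nabla\cdot\bH_z$ solves a homogeneous linear ODE with zero initial value, so $\nabla\cdot\bH_z=0$. If $z_n\to z$ in $L^1$, the energy inequality gives
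\begin{equation}\label{diff}
\|\nabla\times(\bH_{z_n}-\bH_z)\|_{L^2(\Omega_T)}\le C\|(\sigma(z_n)-\sigma(z))\nabla\times\bH_z\|_{L^2(\Omega_T)},
\end{equation}
and the right side tends to zero. Hence $z\mapsto\bar u+\Gamma(\sigma(z)^{-1}|\nabla\times\bH_z|^2)$ is continuous on $L^1(\Omega_T)$ and has precompact range. Schauder's theorem gives a fixed point.
\end{proof}

\subsection{H\"older continuity of the field}\

Interior, boundary and initial points will all be reduced to one local situation. Let $g$ be admissible and $\mathbb M=\sqrt{\det g}\,g^{-1}$. In a cylinder $\mathcal Q$ let $\bB,\nabla\bB\in L^2$ and
\begin{equation}\label{local}
\mathbb M\,\p_t\bB+\nabla\times[\sigma(u)^{-1}\mathbb M^{-1}\nabla\times\bB+\mathbf G]=\mathbf F,\qquad |\nabla\cdot(\mathbb M\bB)|,\ |\mathbf F|,\ |\mathbf G|\le1 .
\end{equation}
For $Q_r\subset\mathcal Q$ with $r\le1$ define
$$
\cE(r)=\min_{\bc\in\R^3}\Big\{r^{-5}\iint_{Q_r}|\bB-\bc|^2+r(1+|\bc|^2)\Big\}.
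$$
Clearly $\cE(\theta r)\le\theta^{-5}\cE(r)$ for $0<\theta<1$. Test \eqref{local} with $\chi^2(\bB-\bc)$, where $\chi$ is a cutoff. For compactly supported fields one has $\|\nabla\bw\|_{L^2}\le C(\|\nabla\times\bw\|_{L^2}+\|\nabla\cdot(\mathbb M\bw)\|_{L^2}+\|\bw\|_{L^2})$, so we obtain the Caccioppoli inequality
\begin{equation}\label{cacc}
\iint_{Q_{r/2}}|\nabla\bB|^2\le C(\sigma_1,\sigma_2)\,r^3\cE(r).
\end{equation}

\begin{Lem}\label{decay}
There are $\theta,\eta_0\in(0,\frac14]$, depending only on $\sigma_1,\sigma_2$, with the following property. Let $r\le\eta_0$, and suppose that $|\sigma(u)-\bar\sigma|\le\eta_0$ outside a subset of $Q_r$ of measure $\eta_0|Q_r|$, for a constant $\bar\sigma\in[\sigma_1,\sigma_2]$. Then $\cE(\theta r)\le\theta^{1/2}\cE(r)$.
\end{Lem}

\begin{proof}
Consider a sequence of solutions satisfying the hypothesis with $\eta_0\to0$, and let $\bc_n$ realize $\cE_n=\cE(r_n)$. Rescale $(\bB_n-\bc_n)/\sqrt{\cE_n}$ to a field $\mathbf W_n$ on $Q_1$, so that $\|\mathbf W_n\|_{L^2}\le1$. It solves a system of the form \eqref{local} whose data are $O(r_n(1+|\bc_n|)/\sqrt{\cE_n})=O(\sqrt{r_n})$. By \eqref{cacc} and the Aubin--Lions lemma, a subsequence converges in $L^2(Q_{1/2})$, with weakly convergent gradients. The coefficients converge boundedly in measure to constants. The limit $\mathbf W$ is thus divergence free for a constant metric $g$, and solves $\bar\sigma\,\p_t\mathbf W=\Delta_g\mathbf W$. Hence $|\mathbf W(0)|\le C$, and $|\mathbf W-\mathbf W(0)|\le C\theta$ on $Q_\theta$. The competitor $\bc_n+\sqrt{\cE_n}\,\mathbf W(0)$ gives
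$$
\limsup\cE(\theta r_n)/\cE_n\le C\theta^2+2\theta .
$$
Fix $\theta$ so that the right side is less than $\theta^{1/2}$. The lemma follows by contradiction.
\end{proof}

\begin{Prop}\label{holder}
There is $\epsilon_0(\sigma_1,\sigma_2)>0$ with the following property. Assume $\omega_\infty(\sigma)\le\epsilon_0$, \eqref{local}, and $u=h_1+h_2w$, where $h_1$ and $h_2>0$ are continuous on $\overline{\mathcal Q}$ and $w$ is a supersolution. Then $\cE(r)\le Cr^{1/4}$, uniformly for centers at a fixed positive distance from the parabolic boundary of $\mathcal Q$.
\end{Prop}

\begin{proof}
{\it Step 1}. Let $\mu_n=\essinf_{Q_{\theta^n}}w$ for large $n$. This sequence is nondecreasing, and $\mu_n\le C\theta^{-5n}$ because $w\in L^1$. Fix $N$ with $4\theta^{2N}\le\eta_0$. Apply Lemma \ref{harnack} to $w-\mu_{n-1}$ with $\tau=\theta^N$. By Chebyshev's inequality,
\begin{equation}\label{cheb}
0\le w-\mu_{n-1}\le C_1(\mu_{n+N}-\mu_{n-1})
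\end{equation}
outside a subset of $Q_{\theta^n}$ of relative measure $\eta_0$, where $C_1=C_1(\sigma_1,\sigma_2)$. Put
$$
K=\theta^{-110(N+1)},\qquad K_1=1+2C_1K,\qquad \epsilon_0=\frac{\eta_0}{2\lceil\log_2(4K_1)\rceil}.
$$

{\it Step 2}. Given $M\ge1$ and $\eta_1>0$, call $n$ \emph{exceptional} if $1+\mu_{n+N}>K(1+\mu_{n-1})$, or if both $\mu_{n-1}<M$ and $\mu_{n+N}-\mu_{n-1}>\eta_1$. By telescoping, the number of indices up to $n$ of the first kind is at most
$$
(N+1)\frac{\ln(1+\mu_{n+N})}{\ln K}\le\frac n{22}+C .
$$
The total number of the second kind is at most $(N+1)(M/\eta_1+1)$.

Let $n$ be large and not exceptional, and consider the set where \eqref{cheb} holds. If $\mu_{n-1}\ge M$, then $\mu_{n-1}\le w\le K_1\mu_{n-1}$ there. For $M$ large this gives $z\le u\le4K_1z$ with $z=\frac12h_2(x_0,t_0)\mu_{n-1}$, and the oscillation of $\sigma$ on this interval is at most $\eta_0$. Fix such an $M$. If $\mu_{n-1}<M$, then on the same set $u$ is bounded and oscillates by at most $C\eta_1+o(1)$ as $n\to\infty$. For $\eta_1$ small, $\sigma(u)$ again oscillates by at most $\eta_0$. So Lemma \ref{decay} applies at all large non-exceptional indices. Using the trivial bound at the other indices, we get
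$$
\cE(\theta^n)\le C\,\theta^{\frac12\cdot\frac{21}{22}n-\frac5{22}n}=C\theta^{n/4}.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{main1}}\

Write $f=\sigma(u)^{-1}|\nabla\times\bH|^2$.

{\it Step 1. Interior continuity}. In a small cylinder, $u$ is the sum of a caloric function and the heat potential $w$ of the restriction of $f$. Since $f\ge0$, $w$ is a supersolution. Proposition \ref{holder} and Campanato's criterion show that $\bH$ is H\"older continuous. By \eqref{cacc} and \eqref{morrey}, so is $u$.

{\it Step 2. Continuity up to the boundary}. The field $\bB=\bH-\bH^0$ takes values in $\mathbf V$. It satisfies \eqref{local} with $\mathbb M=I$ and bounded data, for test functions in $\mathbf V$. Extend $\bB$, $u$ and $\bar u$ to $t<0$ by their initial values, and $v=\Gamma f$ by zero. The equation persists, with $\mathbf F=\mathbf 0$ and $\mathbf G=-\sigma(u_0)^{-1}\nabla\times\bB(0)$ for $t<0$.

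Choose a smooth $d$ with $\p_\nu d=-1$ and put $w=e^{\Lambda t-\kappa d}v\ge0$. For $\Lambda$ large,
$$
w_t-\Delta w-2\kappa\nabla d\cdot\nabla w\ge0,\qquad \p_\nu w=0 .
$$
This holds weakly for the truncations of $w$, as one sees by approximating $f$ by smooth nonnegative functions.

Near a boundary point use boundary normal coordinates, and extend the metric, $u$ and $w$ evenly across $\{x_3=0\}$. The extended metric is Lipschitz. Regard $\bB$ as a $1$-form. Extend it by its pull-back under the reflection in case \eqref{bcE}, and by minus its pull-back in case \eqref{bcT}. The odd components vanish on $\{x_3=0\}$, so the extension is in $L^2_tH^1_x$. A test form splits into a part with the parity of $\bB$, whose restriction lies in $\mathbf V$, and a part with the opposite parity, which contributes nothing. Hence the extension satisfies \eqref{local} with bounded data. After a dilation, the metric is admissible and the data and the drift are bounded by $1$. Proposition \ref{holder}, \eqref{cacc} and \eqref{morrey} now give H\"older continuity on $\overline{\Omega_T}$. Together with Proposition \ref{exist} this proves (ii).

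{\it Step 3. Higher regularity}. The rest is linear theory for parabolic systems with continuous coefficients \cite{Ca,LSU,Sch}. Since $\nabla\cdot\bH=0$, we may add $\int\sigma(u)^{-1}(\nabla\cdot\bH)(\nabla\cdot\bw)$ to \eqref{weak}. After freezing the coefficient and flattening the boundary, the system becomes the heat equation with a Dirichlet or Neumann condition on each component. The interior $L^p$ estimate for the extended system of Step 2 gives $\nabla\bH\in L^p(\Omega_T)$ for all $p<\infty$.

If $\sigma$ is smooth, then $\sigma(u)$ is H\"older continuous, and Campanato's estimates show that $\nabla\bH$ is H\"older continuous for $t>0$. Then $u\in C^{2+\alpha,1+\alpha/2}$ for $t>0$ and some $\alpha>0$. Applying Schauder estimates alternately to the two equations gives smoothness. The same argument in the interior completes (i).

{\it Step 4. Uniqueness}. Let $(u_i,\bH_i)$, $i=1,2$, be bounded solutions with $\nabla\bH_i\in L^5$. Put $b(\tau)=\sum_i\|\nabla\times\bH_i\|_{L^5(\Omega_\tau)}$. By \eqref{diff} and the mapping property of $\Gamma$, with norms over $\Omega_\tau$,
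\begin{align*}
\|\nabla\times(\bH_1-\bH_2)\|_{L^2}&\le Cb\,\|u_1-u_2\|_{L^{10/3}},\\
\|u_1-u_2\|_{L^{10/3}}&\le Cb^2\|u_1-u_2\|_{L^{10/3}}+Cb\,\|\nabla\times(\bH_1-\bH_2)\|_{L^2}.
\end{align*}
The solutions agree on $\Omega_\tau$ when $b(\tau)$ is small. Finitely many repetitions cover $[0,T]$. \qed

\section{A Self-Similar Current Filament}

From now on the space variable lies in $\R^2$, functions of it are radial, and $r$ is the radius. Let $\ve>0$, and let $(a,u)$ solve
\begin{equation}\label{plane}
a_t=\rho(u)J,\qquad J=\Delta a,\qquad \ve u_t-\Delta u=\rho(u)J^2 .
\end{equation}
Then the field $\ve^{-1/2}(-\p_2a,\p_1a,0)$ and the temperature $u$, both evaluated at $(x',\ve t)$, solve \eqref{sys} with $\sigma=1/(\ve\rho)$. We use the similarity variables
$$
R=\sqrt{1-2t},\qquad s=-\ln R,\qquad y=x/R,\qquad J(x,t)=R^{-1}j(y,s).
$$
With $\cD=\p_s+y\cdot\nabla$, the system becomes
\begin{equation}\label{sim}
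\cD j+j=\Delta(\rho(u)j),\qquad \ve\cD u-\Delta u=\rho(u)j^2 .
\end{equation}

\subsection{The current}\

Let $q(y)$ be smooth, positive, and equal to $1$ outside a ball. Put
$$
\cL_qj=\Delta(qj)-y\cdot\nabla j-j,\qquad \Theta(r)=\int_0^r\frac{\tau\,d\tau}{q(\tau)},\qquad \omega=qe^{-\Theta}.
$$

\begin{Lem}\label{eigen}
The operator $\cL_q$ is self-adjoint in $L^2(\omega\,dy)$ with compact resolvent. Its largest eigenvalue $\gamma(q)$ is simple and has a positive eigenfunction $j$. If $\gamma(q)>0$, then $|\nabla^nj|\le C_n\jb y^{-1-\gamma(q)-n}$ for all $n\ge 0$. There is a nondecreasing $q_0$, equal to a constant $\lambda\in(0,1)$ on a ball $B_{r_0}$, with $\gamma(q_0)=\frac14$.
\end{Lem}

\begin{proof}
With $h=\omega j$ we have $\cL_qj=\nabla\cdot(e^\Theta\nabla h)+j$. Since $\Theta-r^2/2$ is bounded, $H^1(e^\Theta dy)$ embeds compactly in $L^2(e^\Theta dy)$ \cite{EK}. The spectral assertions follow, with
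\begin{equation}\label{rayleigh}
1-\gamma(q)=\min_h\frac{\int e^\Theta|\nabla h|^2}{\int e^\Theta h^2/q}.
\end{equation}
For large $r$ the eigenvalue equation is Kummer's equation in the variable $r^2/2$. So $j$ is a multiple of Tricomi's function with parameters $\frac{1+\gamma}2$ and $1$, which has the stated decay.

For $q\equiv1$ we have $j\equiv1$ and $\gamma=-1$. Next let $q$ be nondecreasing, equal to $\tau^2$ on $B_\tau$ and to $1$ outside $B_{2\tau}$. Then $0\le\Theta\le3$ on $B_1$. Insert in \eqref{rayleigh} the logarithmic cutoff that equals $1$ on $B_\tau$ and $0$ outside $B_1$. This gives $1-\gamma(q)\le C/\ln(1/\tau)$. For small $\tau$, a convex combination of $q$ and $1$ therefore has $\gamma=\frac14$.
\end{proof}

\begin{Rem}
The current $R^{-1-\gamma}j(x/R)$ solves $J_t=\Delta(q(x/R)J)$, and its magnetic field has size $R^{-\gamma}$. Thus the linear theorem of \cite{KKM} fails for general measurable coefficients depending on time.
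\end{Rem}

\subsection{The temperature}\

Let $S$ be a smooth positive function of one variable, equal to $1$ near $-\infty$. Define $U=U(r;c,S,j)$ and its \emph{power} $P$ by
\begin{equation}\label{ode}
-\Delta U=S(U)j^2,\quad U(0)=c,\qquad P(c,S,j)=\int_0^\infty S(U)j^2\,r\,dr=-\lim_{r\to\infty}rU_r .
\end{equation}
For $j\not\equiv0$, the function $U$ decreases to $-\infty$, so only the values of $S$ on $(-\infty,c]$ matter. When $S$ and $j$ are fixed we write $U_c$, $P(c)$ and $\phi_c=\p_cU_c$. Then
$$
-\Delta\phi_c=S'(U_c)j^2\phi_c,\qquad \phi_c(0)=1,\qquad r\phi_c'=-P'(c)\ \text{ for large }r .
$$
If $P'(c)=0$, then $\phi_c$ equals a constant $\phi_\infty\ne0$ for large $r$. In this case Green's identity gives
\begin{equation}\label{green}
-\Delta z=S'(U_c)j^2z+f\quad\Longrightarrow\quad-\lim_{r\to\infty}rz'=\frac1{\phi_\infty}\int_0^\infty f\phi_c\,r\,dr .
\end{equation}
The next lemma is a version of Serrin's sweeping principle.

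\begin{Lem}\label{sweep}
Let $j>0$ and $c_1<z_1$. Let $V$ be radial with $-\Delta V>0$, and suppose that $-\Delta V\ge S(V)j^2$ wherever $V\le z_1$. If $-\lim rV'\le P(c)$ for all $c\le c_1$, then either $V=U_c$ for some $c\le c_1$, or $V>U_{c_1}$.
\end{Lem}

\begin{proof}
Outside a ball independent of $c\le c_1$ we have $S(V)=S(U_c)=1$. There $r(V-U_c)'$ is nonincreasing with a nonnegative limit, so $V-U_c$ is nondecreasing. Thus $V-U_c$ attains its minimum in the closed ball. This minimum is positive for very negative $c$. If it vanishes for some $c\le c_1$, the strong maximum principle gives $V=U_c$.
\end{proof}

\begin{Prop}\label{profile}
There are a coefficient $q_*$ with $\lambda\le q_*\le1$ and $\gamma:=\gamma(q_*)\in[\frac15,\frac3{10}]$, a corresponding eigenfunction $j_*>0$, and a function $S_*\ge\lambda$ with $S_*-1\in C_c^\infty(\R)$, such that:
\begin{itemize}
\item[(i)] $v=U(\cdot\,;0,S_*,j_*)$ satisfies $S_*(v)=q_*$, and $\phi=\p_cU(\cdot\,;0,S_*,j_*)$ is positive;
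\item[(ii)] $P(\cdot,S_*,j_*)$ attains its minimum $m_*$ only at $c=0$, with $\p_c^2P>0$ there, and $m_*<\int_0^\infty j_*^2\,r\,dr$;
\item[(iii)] $P(c,S_*,\mu j_*)>m_*$ for all $c\in\R$ and $\mu>1$.
\end{itemize}
\end{Prop}

\begin{proof}
{\it Step 1. A family of profiles}. Let $\theta(p)=\int_p^1e^{-1/(1-\tau)}d\tau$ for $p<1$, and $\theta(p)=0$ for $p\ge1$. Then $\theta''\ge|\theta'|$ on $[0,1]$. For small $d$ and $0\le\alpha\le1-\lambda$ put
$$
q=q_0+\alpha\,\theta(p),\qquad p=r^2/d^2 .
$$
Let $j$ be the principal eigenfunction, normalized so that $E=qj$ has $E(0)=1$. Constants in Steps 1 and 2 do not depend on $\alpha$ or $d$. By \eqref{rayleigh}, $\gamma(q)\to\frac14$ uniformly in $\alpha$ as $d\to0$. The integrated eigenvalue equation is
$$
E'=rj-\frac{1-\gamma(q)}r\int_0^rj\,\tau\,d\tau .
$$
It shows that $E$ converges locally uniformly, and smoothly away from $0$, to the corresponding function for $q_0$. It also gives $E_p=O(d^2)$ for $p\le1$.

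Solve $-\Delta v=f:=qj^2$ with $v(0)=0$. As a function of $r^2$, $v$ is smooth with negative derivative. So $S(v)=q$ defines $S\in C^\infty((-\infty,0])$. Let $z_d=v(d)=O(d^2)$. On $(-\infty,z_d]$ we have $S'\le0$ and $|S'|+|S''|\le C$, and there $S'$ is supported in $[-C,-C^{-1}]$. For $p<1$ let $\bar f(p)$ be the mean of $f$ over $[0,p]$. Then
$$
v_p=-\frac{d^2\bar f}4,\qquad S'(v)=\frac{4\alpha|\theta'(p)|}{d^2\bar f(p)} .
$$
Since $f=E^2/q$ and $q_p\le0$, we have $\bar f_p\ge-Cd^2$. Hence $\p_p[S'(v)]\le-\frac12S'(v)$ for small $d$, and
\begin{equation}\label{convex}
S'\ge0,\qquad S''\ge C^{-1}d^{-2}S'\qquad\text{on }[z_d,0].
\end{equation}

{\it Step 2. Choice of $\alpha$}. Call $\alpha$ \emph{stable} if $\phi_c>0$ and $P'(c)<0$ for all $c\in[z_d,0]$. This is an open condition. Whenever $S'(U_c)\le0$ everywhere, $\phi_c$ is nondecreasing and $P'(c)\le0$, with strict inequality unless $S'(U_c)\equiv0$. Therefore $\alpha=0$ is stable. Also, for every $\alpha$ we have $P'\le0$ on $(-\infty,z_d]$ and $P'(z_d)<0$.

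The value $\alpha=1-\lambda$ is not stable for small $d$. Indeed, $\phi_0>0$ implies $\int S'(v)j^2h^2\le\int|\nabla h|^2$ for all compactly supported $h$. For the logarithmic cutoff between $B_d$ and $B_{r_0}$, the left side is at least $C^{-1}$, while the right side tends to zero with $d$.

Take the smallest $\alpha$ that is not stable. For $c\in[z_d,0]$ we then have $P'(c)\le0$ and $\phi_c\ge0$, hence $\phi_c>0$ by uniqueness for the ODE. Moreover $P'(c_0)=0$ for some $c_0\in(z_d,0]$. Write $U=U_{c_0}$ and $\phi=\phi_{c_0}$. The function $r\phi'$ is nonincreasing on $\{U>z_d\}$, nondecreasing on $\{U<z_d\}$, and zero at both ends. So $\phi\ge\phi_\infty>0$.

In $\{U<z_d\}$ the functions $S'(U)$ and $S''(U)$ are bounded and supported in a fixed annulus. On this annulus $|U'|\le C$ and $j\ge C^{-1}$, and Gronwall's inequality from infinity gives $\phi\le C\phi_\infty$. As $S(U)$ rises from $\lambda$ to $1$ across the annulus,
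$$
\int_{\{U>z_d\}}S'(U)j^2\phi\,r\,dr=\int_{\{U<z_d\}}|S'(U)|j^2\phi\,r\,dr\ge C^{-1}\phi_\infty .
$$
By \eqref{green} and \eqref{convex},
$$
\phi_\infty P''(c_0)=\int_0^\infty S''(U)j^2\phi^3\,r\,dr\ge(C^{-1}d^{-2}-C)\phi_\infty^3>0
$$
once $d$ is small. Since $P'\le0$ on $[z_d,0]$, this forces $c_0=0$. Fix these $d$ and $\alpha$, and put $q_*=q$, $j_*=j$ and $m_*=P(0)$. Then $P(c)>m_*$ for $c<0$, and $m_*=\int q_*j_*^2\,r\,dr<\int j_*^2\,r\,dr$.

{\it Step 3. Extension to positive arguments}. Extend $S$ smoothly to a function $\tilde S$ on $(-\infty,3b]$. For small $b>0$ we have $\lambda<\tilde S<1$ on $[0,3b]$, and its power satisfies $\tilde P>m_*$ on $(0,3b]$. Choose $S_*$ with $S_*-1\in C_c^\infty$ such that
$$
S_*=\tilde S\text{ on }(-\infty,\tfrac b2],\quad S_*\ge\tilde S\text{ on }[0,3b],\quad S_*=M\text{ on }[b,2b],\quad S_*\ge1\text{ on }[b,\infty).
$$
Suppose that $V=U(\cdot\,;c,S_*,j_*)$ has power at most $m_*$ for some $c>0$. Apply Lemma \ref{sweep} to $\tilde S$ with $c_1=2b$. The first alternative would give $\tilde P(c)\le m_*$, so $V>\tilde U_{2b}$. Thus the radius $r_1$ at which $V=b$ is bounded below independently of $M$. Since $|rV'|\le m_*$, we have $b\le V\le2b$ on $[e^{-b/m_*}r_1,r_1]$. Therefore
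$$
m_*\ge\int_0^{r_1}j_*^2\,r\,dr+(M-1)\int_{e^{-b/m_*}r_1}^{r_1}j_*^2\,r\,dr .
$$
The first term bounds $r_1$ from above independently of $M$. The second then gives a contradiction for large $M$. This proves (i) and (ii).

Finally, suppose that $V=U(\cdot\,;c,S_*,\mu j_*)$, with $\mu>1$, has power at most $m_*$. It is a strict supersolution for $(S_*,j_*)$. Lemma \ref{sweep} with $c_1=c$ gives $V(0)>c$, which is false. This proves (iii).
\end{proof}

\subsection{Perturbations of the profile}\

Let $Z$ be the space of continuous radial functions with finite norm $\|j\|_Z=\sup\jb y^{1+\gamma/2}|j|$. It embeds in $L^2$. Put $m(S,j)=\inf_cP(c,S,j)$.

Let $S-S_*$ be small and range in a finite-dimensional subspace of $C_c^\infty(\R)$. Then $P$ is smooth in $(c,S,j)$ for $j\in Z\setminus\{0\}$, because locally in these parameters $S(U)=1$ outside a fixed ball. Since $c-C\ln\jb y\le U\le c$, we have $P\to\int j^2\,r\,dr$ as $|c|\to\infty$, uniformly for bounded $j$. Hence, by Proposition \ref{profile}(ii), for $(S,j)$ near $(S_*,j_*)$ the infimum is attained at a unique point $\hat c(S,j)$. Both $\hat c$ and $m$ are smooth there, and
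\begin{equation}\label{quad}
P(c,S,j)\ge m(S,j)+C^{-1}\min\{1,|c-\hat c(S,j)|^2\}.
\end{equation}
The functionals $\hat c$ and $m$ are invariant under the dilations $j\mapsto\tau j(\tau\,\cdot)$. Since $\Delta(q_*j_*)=\gamma j_*+(j_*+y\cdot\nabla j_*)$, formula \eqref{green} gives, at $(S_*,j_*)$,
\begin{equation}\label{trans}
d_*:=D_jm[j_*]=\frac2{\phi_\infty}\int_0^\infty q_*j_*^2\phi\,r\,dr>0,\qquad D_jm[\Delta(q_*j_*)]=\gamma d_* .
\end{equation}
In other words, the minimal power increases as the filament contracts.

The resistivity at the minimum is $\hat q(S,j)=S(U(\cdot\,;\hat c(S,j),S,j))$. The effect on $\hat q$ of a change in $j$ can be almost cancelled by a change in $S$.

\begin{Lem}\label{feedback}
For each $\vartheta>0$ there are constants $C,K$ and a map $\cF w=\sum_{l=1}^n(\int w\chi_l)\,\Sigma_l$, with $\chi_l\in C_c^\infty(\R^2)$ and $\Sigma_l\in C_c^\infty(\R)$, such that for all small $w\in Z$
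$$
\|\hat q(S_*+\cF w,j_*+w)-q_*\|_{H^1(\R^2)}\le\vartheta\|w\|_{L^2}+C\|w\|_{L^2}^2+C\|w\|_{L^\infty(B_K)}^2 .
$$
\end{Lem}

\begin{proof}
The derivative of $\hat q$ at $(S_*,j_*)$ in the direction $(\Sigma,w)$ is $\Sigma(v)+S_*'(v)(z+\dot c\,\phi)$, where
\begin{gather*}
-\Delta z=[S_*'(v)z+\Sigma(v)]j_*^2+2q_*j_*w,\qquad z(0)=0,\\
\dot c=-\frac1{\phi_\infty P''(0)}\int_0^\infty\big\{[S_*''(v)z+\Sigma'(v)]j_*^2+2S_*'(v)j_*w\big\}\phi^2\,r\,dr .
\end{gather*}
The second formula follows from $\p_cP=0$ and \eqref{green}. For $\Sigma=0$ the map $w\mapsto(z,\dot c)$ is bounded from $L^2$ to $H^2_{\rm loc}\times\R$. As $S_*'(v)$ has compact support, $D_j\hat q:L^2\to H^1$ is compact.

We claim that the range of $D_S\hat q$ on $C_c^\infty(\R)$ is dense in the radial functions of $H^1$. Given a radial $h\in C_c^\infty$, solve $-\Delta z=hj_*^2$ with $z(0)=0$. Smooth radial functions are smooth functions of $r^2$, hence of $v$. So there is $\Sigma\in C_c^\infty(\R)$ with $\Sigma(v)=h-S_*'(v)z$. Differentiating this identity in $r$, we find
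$$
D_S\hat q[\Sigma]=h+\dot c(h)S_*'(v)\phi,\qquad \dot c(h)=-\frac1{\phi_\infty P''(0)}\int_0^\infty[h'-S_*'(v)z']\,\frac r{v'}\,j_*^2\phi^2\,dr .
$$
Take smooth nonincreasing logarithmic cutoffs $h_n$ with $h_n(0)=1$, supports shrinking to the origin, and $h_n\to0$ in $H^1$. Then $z_n'\to0$ uniformly, and the last integral tends to $2/q_*(0)\ne0$. Thus $S_*'(v)\phi$ lies in the closure of the range, and then so does every $h$.

By compactness and density there is $\cF$ of the required form with $\|D_j\hat q+D_S\hat q\circ\cF\|_{L^2\to H^1}\le\vartheta$. Once $\cF$ is fixed, the equation $\p_cP=0$ near $c=0$, and hence $\hat q$, involves $j$ only on a fixed ball $B_K$. Taylor's formula completes the proof.
\end{proof}

Let $\omega$ be the weight belonging to $q_*$, and put $\zeta=\omega j_*/\int\omega j_*^2$. We decompose a solution of \eqref{sim} as
\begin{equation}\label{decomp}
j=A(j_*+w),\qquad A(s)=\int j\zeta\,dy,\qquad\text{and set}\quad F=(\rho(u)-q_*)\frac jA .
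\end{equation}

\begin{Lem}\label{lyap}
There are constants $B,\nu_0,C_0>0$, depending only on $q_*$ and $j_*$, with the following property. Let $j$ be smooth and rapidly decreasing, with $A>0$ and $\|w\|_{L^2}\le1$. Then $N=\int(1+B\omega)w^2$ satisfies
$$
N'\le-\nu_0N+C_0\|F\|_{H^1}^2,\qquad |A'/A-\gamma|\le C_0\|F\|_{L^2}.
$$
\end{Lem}

\begin{proof}
Write $\cL=\cL_{q_*}$. We have $\int w\zeta=0$ and
\begin{equation}\label{weq}
\beta:=A'/A-\gamma=\int F\Delta\zeta,\qquad w_s=(\cL-\gamma)w+\Delta F-\beta(j_*+w).
\end{equation}
In two dimensions $\int(y\cdot\nabla w+w)w=0$. Since $\nabla q_*$ has compact support,
$$
\int w(\cL-\gamma)w\le-\frac\lambda2\|\nabla w\|_{L^2}^2-\gamma\|w\|_{L^2}^2+C\int\omega w^2 .
$$
The spectral gap gives $\int\omega w(\cL-\gamma)w\le-C^{-1}\int\omega w^2$. For large $B$ we obtain $N'\le-C^{-1}\|w\|_{H^1}^2+C\|F\|_{H^1}\|w\|_{H^1}$, and the lemma follows.
\end{proof}

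\section{Blow-up in Finite Time}

\subsection{Construction of the resistivity}\

Put $C_*=2(\|j_*\|_{C^1}+1)$. Fix $\vartheta>0$ with $C_0(2C_*\vartheta)^2\le\nu_0/4$, and take $\cF$ from Lemma \ref{feedback}. Let $[-W,W]$ contain the supports of $S_*-1$ and of all $\Sigma_l$. The only remaining parameter is a small $\eta>0$, and we set
\begin{equation}\label{param}
\delta=\eta^8,\qquad \ell=\eta^{-20},\qquad L=e^\ell,\qquad \ve=(\ell L)^{-2},\qquad s_i=i\delta .
\end{equation}
Constants $C$ are independent of $\eta$, of time and of the index of the induction. The symbol $o(1)$ refers to $\eta\to0$, with the same uniformity.

Let $a_*$ be radial with $\Delta a_*=j_*$, and let $\chi\in C_c^\infty$ equal $1$ on $B_1$. We take $u(\cdot,0)=0$ and $a(\cdot,0)\in C_c^\infty$ with $\nabla a(\cdot,0)=\chi(\cdot/R_0)\nabla a_*$. Then $|\nabla^nj(\cdot,0)|\le C_n\jb y^{-1-\gamma}$ uniformly in $R_0\ge1$, and $j(\cdot,0)\to j_*$ in $Z$ as $R_0\to\infty$. Choose $R_0$ so that $N(0)\le\eta^2/4$ and $\|w(0)\|_Z\le\frac12$.

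If $\rho>0$ and $\rho-1\in C_c^\infty$, a contraction argument in H\"older spaces gives a unique local solution of \eqref{plane}. It is smooth, radial and rapidly decreasing. It continues as long as $J$ stays bounded, because then $\nabla u$ is bounded and Lemma \ref{schauder} controls all derivatives.

In terms of the decomposition \eqref{decomp} define
\begin{equation}\label{defs}
\begin{gathered}
p(s)=A^2\big[m(S_*+\cF w,\,j/A)+\sqrt\delta\,\big],\\
A_i=A(s_i),\quad S_i=S_*+\cF w(s_i),\quad T_i=\ell p(s_i),\quad m_i(s)=m(S_i,j(s)/A_i).
\end{gathered}
\end{equation}
Thus $T_i=\ell A_i^2(m_i(s_i)+\sqrt\delta)$. The $i$-th \emph{window} is $I_i=[T_i-WA_i^2,T_i+WA_i^2]$, and
$$
\rho_k(z)=1+\sum_{i=0}^k\Big[S_i\Big(\frac{z-T_i}{A_i^2}\Big)-1\Big].
$$
The function $\rho_0$ is determined by the initial data. We solve with $\rho=\rho_k$ up to the time $s_{k+1}$, and then add the next window, which will lie above all temperatures reached so far.

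Suppose that $(u,j)$ solves \eqref{sim} with $\rho=\rho_k$ on $[0,\bar s]$, where $s_k\le\bar s\le s_{k+1}$, and that the windows with $i\le k$ are given by \eqref{defs} for this solution. Our hypotheses are:
\begin{itemize}
\item[(H1)] $N\le\eta^2$ and $\|w\|_Z\le1$ on $[0,\bar s]$;
\item[(H2)] $\big|\ln\frac{A(s)}{A(s')}-\gamma(s-s')\big|\le\eta+\frac\gamma{10}(s-s')$ for $0\le s'\le s\le\bar s$;
\item[(H3)] for all $i<k$,
$$
A_{i+1}^2\ge(1+\gamma\delta)A_i^2,\qquad T_{i+1}-T_i\ge\gamma m_*\delta\ell A_i^2,\qquad m_i(s_{i+1})\ge m_i(s_i).
$$
\end{itemize}
Since $\delta\ell\to\infty$, the windows are disjoint, and $\lambda/2\le\rho\le C$. On $I_i$ we have
\begin{equation}\label{window}
|z|\le C\ell A_i^2,\qquad |\rho^{(n)}(z)|\le C_nA_i^{-2n}.
\end{equation}

\subsection{Estimates under the induction hypotheses}\

\begin{Lem}\label{apriori}
On $[0,\bar s]$, for all $n\ge1$,
\begin{gather}
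0\le u\le CA^2\Big(1+\ln_+\frac{\ell L}{\jb y}\Big),\qquad |\nabla^nu|\le C_nA^2\jb y^{-1},\label{u-est}\\
u(y,s)\in I_i\quad\Longrightarrow\quad A_i^2\ge C^{-1}A(s)^2\jb y^{-2/3},\label{old}\\
|\nabla^n[\rho(u)]|\le C_n\jb y^{-1/3},\qquad |\nabla^{n-1}j|\le C_nA\jb y^{-1-3\gamma/4}.\label{j-est}
\end{gather}
Moreover $\|w\|_Z+\|w\|_{C^1}=o(1)$, and $u(0,s)\ge C^{-1}\ell A^2$ for $s\ge1$.
\end{Lem}

\begin{proof}
{\it Step 1}. Fix $s$. Rescale space and time in \eqref{plane}, and divide $J$ by $A(s)$ and $u$ by $A(s)^2$, so that $R=A=1$ at this moment. At a time earlier by $\tau$ the radius is $R_\tau=\sqrt{1+2\tau}$. By (H2) the amplitude $A_\tau$ at that time lies between $\frac12R_\tau^{-1/3}$ and $2R_\tau^{-0.9\gamma}$. By (H1), the heat source $f_\tau=\rho J^2$ at that time satisfies
$$
f_\tau\le C\jb x^{-2-\gamma},\qquad \int f_\tau\le C(1+\tau)^{-0.9\gamma},\qquad \int_{B_{R_\tau}}f_\tau\ge C^{-1}R_\tau^{-2/3}.
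$$
We have
$$
u=\int_0^{(e^{2s}-1)/2}G_\tau*f_\tau\,d\tau,\qquad G_\tau(x)=\frac1{4\pi\tau}e^{-\ve|x|^2/(4\tau)} .
$$
The kernel satisfies $\int_0^\infty|\nabla G_\tau|\,d\tau=(2\pi|x|)^{-1}$ and $\int_0^1G_\tau\,d\tau\le C(1+\ln_+\frac1{\ve|x|^2})$. The times $\tau\ge1$ contribute $O(1)$ to $u$. This proves \eqref{u-est} for $n=1$.

If $\jb x\le e^s/2$, integration over $\ve\jb x^2\le\tau\le\jb x^2$ gives $u(x)\ge C^{-1}\ell\jb x^{-2/3}$. This yields the lower bound at the origin and, by \eqref{window}, also \eqref{old}. If $\jb x>e^s/2$, then \eqref{old} follows from $A_i\ge A_0\ge\frac12e^{-s/3}A(s)$.

{\it Step 2}. We keep the normalization. By \eqref{old} and \eqref{window}, $|\rho^{(n)}(u(x))|\le C_n\jb x^{2n/3}$. By the chain rule, bounds $C\jb x^{-1}$ on the derivatives of $u$ up to some order therefore imply bounds $C\jb x^{-1/3}$ on those of $\rho(u)$ up to the same order. In particular $\rho(u)$ is uniformly Lipschitz in space.

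On a unit cylinder choose a potential $\tilde a$ with $\Delta\tilde a=J$ at the bottom time, and continue it by $\tilde a_t=\rho J$. Then $\tilde a_t=\rho\Delta\tilde a$, and we can arrange $|\tilde a|\le C\sup|J|$. If $\rho(u)$ is bounded in $L^\infty_tC_x^{n,1/2}$, Lemma \ref{schauder} bounds $J$ in the same space by the local supremum of $|J|$ and the norms of the initial data. We then apply Lemma \ref{schauder} to $u$ minus a constant, in the time variable $t/\ve$. The oscillation of $u$ on a unit cylinder in these variables is $O(\jb x^{-1})$, by the gradient bound and the equation. So $\nabla u=O(\jb x^{-1})$ in $L^\infty_tC_x^{n+1,1/2}$, uniformly in $\ve$. Induction gives \eqref{u-est} and the first bound in \eqref{j-est}.

{\it Step 3}. In similarity variables,
$$
j_s=\rho\Delta j+(2\nabla\rho-y)\cdot\nabla j+(\Delta\rho-1)j,\qquad \rho=\rho(u).
$$
By Step 2, $CA(s)e^{0.8\gamma(s'-s)}|y|^{-1-3\gamma/4}$ is a supersolution in $(y,s')$ for $s'\le s$, outside a fixed ball. For large $C$ it dominates $|j|$ on the boundary of this ball and at $s'=0$, by (H1) and (H2). The maximum principle gives the second bound in \eqref{j-est} for $n=1$, and Step 2 extends it to all $n$. Interpolation with $\|w\|_{L^2}\le\eta$ shows that $\|w\|_Z+\|w\|_{C^1}=o(1)$.
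\end{proof}

By \eqref{j-est}, $\|\Delta(\rho j)\|_Z\le CA$ and $\|F\|_{H^1}\le C$. By \eqref{weq}, $A'/A$ and $\cF w_s$ are bounded. The first equation of \eqref{sim} and dilation invariance give
\begin{equation}\label{mprime}
m_i'(s)=D_jm(S_i,j/A_i)\big[\Delta(\rho j)/A_i\big]
\end{equation}
as long as $s-s_i$ is small, and likewise for $\hat c(S_i,j/A_i)$. So these derivatives are bounded, and so is $p'/A^2$.

The next lemma shows that the temperature does not run ahead of the construction.

\begin{Lem}\label{barrier}
If $i\le k$ and $s\in[s_i,s_{i+1}]\cap[0,\bar s]$, then $u\le T_i+CA_i^2$.
\end{Lem}

\begin{proof}
Outside $B_L$ we have $u\le CA^2\ln\ell$ by \eqref{u-est}, which is less than $T_i$. In $B_L$ we construct a supersolution.

{\it Step 1}. Put $\tilde\jmath=j/A_i$ and $h=\ell^{-1}\jb y^{-2-\gamma/2}+L^{-2}$. For each $s$ define $V_i=T_i+A_i^2Y$ by
$$
-\Delta Y=S_i(Y)\tilde\jmath^{\,2}+h,\qquad Y(0)=\hat c(S_i,\tilde\jmath).
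$$
The function $Y$ is decreasing, and $S_i(Y)=1$ outside a fixed ball. On that ball $Y$ differs by $O(1/\ell)$ from the solution with $h=0$. Hence $-rY_r=m_i(s)+O(\ell^{-1}+\jb y^{-\gamma}+r^2L^{-2})$, and
\begin{equation}\label{Vform}
V_i=T_i-A_i^2m_i(s)\ln\jb y+O(A_i^2)\qquad\text{in }B_L .
\end{equation}
The function $\cD Y$ is bounded at the origin and solves
$$
-\Delta\cD Y=S_i'(Y)\tilde\jmath^{\,2}\,\cD Y+2S_i(Y)\tilde\jmath\,\Delta(\rho\tilde\jmath)+y\cdot\nabla h+2h .
$$
So $|\cD Y|\le C\ell$ in $B_L$, and $\ve|\cD Y|\le L^{-2}$.

By (H3) and \eqref{Vform}, $V_i$ can enter a window other than $I_i$ only where $\ln\jb y\ge C^{-1}\delta\ell$. There $r\ge\ell^{10}$, so
$$
|\rho(V_i)-S_i(Y)|\,\tilde\jmath^{\,2}\le Cr^{-2-3\gamma/2}\le\ell^{-1}\jb y^{-2-\gamma/2}.
$$
Elsewhere $\rho(V_i)=S_i(Y)$. Therefore $\ve\cD V_i-\Delta V_i\ge\rho(V_i)j^2$ in $B_L$.

{\it Step 2}. On $\p B_L$, \eqref{Vform} and $|m_i'|\le C$ give
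$$
V_i\ge A_i^2\big(\ell\sqrt\delta-C\ell\delta-C\big)>u .
$$
Also $V_0>0=u$ in $B_L$ at $s=0$. At $s=s_{i+1}$, $i<k$, the difference $V_{i+1}-V_i$ is an affine function of $\xi=\ln\jb y$, up to an error $O(A_i^2)$. By (H3), this function is at least $\gamma m_*\delta\ell A_i^2$ at $\xi=0$. At $\xi=\ell$ it equals
$$
\ell\sqrt\delta\,(A_{i+1}^2-A_i^2)+\ell A_i^2\big(m_i(s_{i+1})-m_i(s_i)\big)\ge\gamma\delta^{3/2}\ell A_i^2 .
$$
Since $\delta^{3/2}\ell\to\infty$, we have $V_{i+1}\ge V_i$ in $B_L$ at that time. The comparison principle for the scalar equation of $u$, with $j$ regarded as given, yields $u\le V_i$ successively on each interval.
\end{proof}

Call a time $s$ \emph{good} if $\|\Delta u+\rho(u)j^2\|_{L^2(B_L)}\le A^2/L$, and \emph{bad} otherwise.

\begin{Lem}\label{good}
The bad times in each set $[s_i,s_{i+1}]\cap[0,\bar s]$ have measure at most $C/\ell$.
\end{Lem}

\begin{proof}
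Use the variables of \eqref{plane}, normalized so that $R=A=1$ at $s_i$. Let $\Phi(z)=\int_0^z\rho$, and let $\chi$ be a cutoff between the radii $\ve^{-1/2}$ and $2\ve^{-1/2}$. Multiplying the heat equation by $\chi^2u_t$, we get
$$
\frac\ve2\int\chi^2u_t^2+\frac d{dt}\int\chi^2\Big(\frac{|\nabla u|^2}2-\Phi(u)J^2\Big)\le\frac2\ve\int|\nabla\chi|^2|\nabla u|^2+2\int\Phi(u)|JJ_t| .
$$
By Lemma \ref{apriori}, both the right side and the differentiated integral are $O(\ell)$. Thus $\int\|\ve u_t\|_{L^2(B_{\ell L})}^2dt\le C\ve\ell$. By Chebyshev's inequality the bad times have measure at most $C\ve\ell L^2=C/\ell$.
\end{proof}

\begin{Lem}\label{key}
At every good time $s\in[s_n,s_{n+1}]\cap[0,\bar s]$, $n\le k$,
$$
\|F\|_{H^1}\le2C_*\vartheta\eta,\qquad m_n'=\gamma d_*+o(1),\qquad p'=(2\gamma m_*+o(1))A^2 .
$$
\end{Lem}

\begin{proof}
{\it Step 1. The core lies in one window}. Let $\Pi=\int_0^\infty\rho(u)j^2\,r\,dr$. Since $s$ is good, $-ru_r=\int_0^r\rho j^2\tau\,d\tau+O(A^2r/L)$ for $r\le L$. Integrating and using \eqref{u-est} at $r=L$, we obtain
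\begin{equation}\label{balance}
u(0,s)=\ell\,\Pi+O(A^2\ln\ell).
\end{equation}
Lemma \ref{barrier} now gives $\Pi\le(m_*+o(1))A^2$. Because $m_*<\int j_*^2\,r\,dr$, we must have $\rho(u)\ne1$ somewhere in a fixed ball. At that point $u\in I_i$ for some $i\le n$. By \eqref{old} and (H2), $\mu=A(s)/A_i$ lies in $[e^{-\eta},C]$.

Put $\tilde u=(u-T_i)/A_i^2$ and $c=\tilde u(0)$. By \eqref{u-est}, $|c|\le C$, and $|\tilde u|\le C\ln\ell$ on $B_{\ell^{10}}$. By (H3), no other window is met in this ball. So $\tilde u$ solves the ODE \eqref{ode} for $(S_i,j/A_i)$ there, up to an error $O(1/L)$ in $L^2$. Gronwall's inequality gives, on each fixed ball,
\begin{equation}\label{close}
\|\tilde u-U(\cdot\,;c,S_i,j/A_i)\|_{H^2}\le C/L .
\end{equation}
The formula for $ru_r$ shows that $u$ decreases on $1\le r\le\ell^{10}$. Hence $\rho(u)=1$ between a fixed radius and $\ell^{10}$. The region $r>\ell^{10}$ contributes $O(A^2/\ell)$ to $\Pi$. Therefore $\Pi=A_i^2[P(c,S_i,j/A_i)+O(1/\ell)]$. Since $u(0,s)=T_i+O(A_i^2)$, \eqref{balance} implies
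\begin{equation}\label{power}
P(c,S_i,j/A_i)\le m_i(s_i)+2\sqrt\delta .
\end{equation}

{\it Step 2. A qualitative estimate}. From \eqref{power} we get $P(c,S_*,\mu j_*)\le m_*+o(1)$. By compactness and Proposition \ref{profile}(ii),(iii), $\mu=1+o(1)$ and $c=o(1)$. By (H2), $s-s_i=o(1)$. By \eqref{close}, $\rho(u)=q_*+o(1)$ locally uniformly. Interpolation with \eqref{j-est} shows that, at every good time,
$$
\|F\|_{H^1}=o(1),\qquad \|\Delta(\rho j)/A-\Delta(q_*j_*)\|_Z=o(1).
$$
By \eqref{mprime} and \eqref{trans}, $m_i'=\gamma d_*+o(1)$ at all good times in $[s_i,s]$. The same holds for $m_n'(s)$. By \eqref{weq}, $A'/A=\gamma+o(1)$ and $\cF w_s=o(1)$. Using \eqref{trans} again, we find
$$
\frac d{ds}m(S_*+\cF w,j/A)=D_Sm[\cF w_s]+D_jm\Big[\frac{\Delta(\rho j)}A-\frac{A'}A\,\frac jA\Big]=o(1).
$$
This proves the assertion on $p'$.

{\it Step 3. The quantitative estimate}. By Step 2, Lemma \ref{good} and $|m_i'|\le C$,
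$$
m_i(s)-m_i(s_i)\ge\tfrac12\gamma d_*(s-s_i)-C/\ell .
$$
Combining this with \eqref{power} and \eqref{quad}, we obtain
$$
s-s_i\le C\sqrt\delta,\qquad |c-\hat c(S_i,j/A_i)|\le C\delta^{1/4}=C\eta^2 .
$$
Since $A'/A$ and $\cF w_s$ are bounded, the pair $(S_i,j/A_i)$ differs from $(S_*+\cF w(s),j_*+w(s))$ by $O(\sqrt\delta)$. By \eqref{close},
$$
\|\rho(u)-\hat q(S_*+\cF w,j_*+w)\|_{H^1(B_{\ell^{10}})}\le C\eta^2 .
$$
We have $\|w\|_{L^2}\le\eta$, and $\|w\|_{L^\infty}\le C\|w\|_{L^2}^{2/3}\|w\|_{C^2}^{1/3}\le C\eta^{2/3}$. So Lemma \ref{feedback} gives
$$
\|\rho(u)-q_*\|_{H^1(B_{\ell^{10}})}\le\vartheta\eta+C\eta^{4/3}.
$$
Multiplication by $j/A$ has norm at most $C_*$ on $H^1$. By \eqref{j-est}, the $H^1$ norm of $F$ outside $B_{\ell^{10}}$ is $O(1/\ell)$. Hence $\|F\|_{H^1}\le2C_*\vartheta\eta$ for small $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}\

{\it Step 1. Closing the induction}. By Lemmas \ref{lyap} and \ref{key} and the choice of $\vartheta$,
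$$
N'\le-\nu_0N+\tfrac14\nu_0\eta^2+C\mathbf 1_{\rm bad},\qquad |A'/A-\gamma|\le C\eta+C\mathbf 1_{\rm bad}.
$$
By Lemma \ref{good}, the bad times in any interval of length one have measure at most $C/(\delta\ell)=C\eta^{12}$. So for small $\eta$ we have $N\le\eta^2/2$, and (H2) holds with half of its right side. Also $\|w\|_Z\le\frac12$ by Lemma \ref{apriori}. By continuity and the continuation criterion, the solution exists and satisfies (H1) and (H2) strictly up to $s_{k+1}$.

Now integrate $(A^2)'$, $p'$ and $m_k'$ over $[s_k,s_{k+1}]$. At good times we use Lemma \ref{key} and $(A^2)'=(2\gamma+o(1))A^2$. The bad times have measure $o(\delta)$, and there the three derivatives are $O(A^2)$, $O(A^2)$ and $O(1)$. This gives (H3) for $i=k$. By Lemma \ref{barrier}, the window $I_{k+1}$ lies above all values of $u$ on $[0,s_{k+1}]$. Replacing $\rho_k$ by $\rho_{k+1}$ therefore leaves the solution unchanged on this interval, and the induction continues. We fix $\eta$ from now on.

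{\it Step 2. The conductivity and the blow-up}. Since $T_k\to\infty$, the limit $\rho=\lim\rho_k$ is smooth and lies between two positive constants. By \eqref{window}, $\sigma=1/(\ve\rho)$ satisfies \eqref{symbol}. We have a solution of \eqref{plane} for $t<\frac12$, hence a solution of \eqref{sys} for $t<t_*=1/(2\ve)$, and it satisfies (i). By (H2), $A\ge C^{-1}R^{-0.9\gamma}\ge C^{-1}R^{-1/6}$. Lemma \ref{apriori} gives $u(0,s)\ge C^{-1}A^2$ for $s\ge1$. On $|x|=R$ we have $|\nabla a|=\int_0^1j\,r\,dr\ge C^{-1}A$. This proves (ii).

{\it Step 3. Smoothness away from the axis}. We have $\int\rho J^2dx\le CA^2\le CR^{-2/3}$, so the heat source is integrable on $\R^2\times(0,\frac12)$. On $\{|x|\ge r_1\}$, $r_1>0$, \eqref{j-est} and (H2) give
$$
|J|\le C(r_1)AR^{3\gamma/4}\le C(r_1)(1-2t)^{-1/16}.
$$
Hence $a$ is bounded there. By Duhamel's formula, $u$ and $\nabla u$ are bounded on $\{|x|\ge2r_1\}$. Lemma \ref{schauder}, applied alternately to $a$ and $u$, bounds all spatial derivatives away from the origin up to $t=\frac12$. The equations then bound the time derivatives. This proves (iii).

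Finally, on $\{|x'|=1\}$ the field $\bH$ is tangential, and the electric field has the form $E(t)\mathbf e_3$. By (iii), the function $E$ and the traces of $\bH$, $u$ and $\p_\nu u$ are smooth on $[0,t_*]$, so they extend smoothly to later times. They provide smooth data for each of the boundary conditions in the theorem. \qed

\begin{thebibliography}{99}

\bibitem{AC} S. N. Antontsev and M. Chipot, \emph{The thermistor problem: existence, smoothness, uniqueness, blowup}, SIAM J. Math. Anal. 25 (1994), 1128--1156.

\bibitem{Br} A. Brandt, \emph{Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle}, Israel J. Math. 7 (1969), 254--262.

\bibitem{CS} L. A. Caffarelli and U. Stefanelli, \emph{A counterexample to $C^{2,1}$ regularity for parabolic fully nonlinear equations}, arXiv:math/0701769.

\bibitem{Ca} S. Campanato, \emph{Equazioni paraboliche del secondo ordine e spazi $\mathcal L^{2,\theta}(\Omega,\delta)$}, Ann. Mat. Pura Appl. 73 (1966), 55--102.

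\bibitem{DL} R. Dautray and J.-L. Lions, \emph{Mathematical Analysis and Numerical Methods for Science and Technology}, Vol. 3, Springer, 1990.

\bibitem{EK} M. Escobedo and O. Kavian, \emph{Variational problems related to self-similar solutions of the heat equation}, Nonlinear Anal. 11 (1987), 1103--1133.

\bibitem{HTY} M.-C. Hong, Y. Tonegawa and A. Yassin, \emph{Partial regularity of weak solutions to Maxwell's equations in a quasi-static electromagnetic field}, Methods Appl. Anal. 15 (2008).

\bibitem{KK02} K. Kang and S. Kim, \emph{On the H\"older continuity of solutions of a certain system related to Maxwell's equations}, SIAM J. Math. Anal. 34 (2002), 87--100.

\bibitem{KK11} K. Kang and S. Kim, \emph{Elliptic systems with measurable coefficients of the type of Lam\'e system in three dimensions}, J. Differential Equations 251 (2011); arXiv:1011.3874.

\bibitem{KKM} K. Kang, S. Kim and A. Minut, \emph{On the regularity of solutions to a parabolic system related to Maxwell's equations}, J. Math. Anal. Appl. 299 (2004), 89--99.

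\bibitem{Lacey} A. A. Lacey, \emph{Thermal runaway in a non-local problem modelling Ohmic heating, Parts I and II}, European J. Appl. Math. 6 (1995).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LY} B. Li and C. Yang, \emph{Uniform BMO estimate of parabolic equations and global well-posedness of the thermistor problem}, arXiv:1304.3797.

\bibitem{Li} G. M. Lieberman, \emph{Intermediate Schauder theory for second order parabolic equations IV. Time irregularity and regularity}, Differential Integral Equations 5 (1992), 1219--1236.

\bibitem{Lo} L. Lorenzi, \emph{Optimal Schauder estimates for parabolic problems with data measurable with respect to time}, SIAM J. Math. Anal. 32 (2000), 588--615.

\bibitem{Mo} C. Mooney, \emph{Finite time blowup for parabolic systems in two dimensions}, Arch. Ration. Mech. Anal. 223 (2017); arXiv:1604.05616.

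\bibitem{PZ} X.-B. Pan and Z. Zhang, \emph{Existence and regularity of weak solutions for a thermoelectric model}, arXiv:1903.11224.

\bibitem{Sch} W. Schlag, \emph{Schauder and $L^p$ estimates for parabolic systems via Campanato spaces}, Comm. Partial Differential Equations 21 (1996), 1141--1175.

\bibitem{Si} L. Silvestre, \emph{Singular solutions to parabolic equations in nondivergence form}, arXiv:2011.11678.

\bibitem{Tr} N. S. Trudinger, \emph{Pointwise estimates and quasilinear parabolic equations}, Comm. Pure Appl. Math. 21 (1968), 205--226.

\bibitem{Xu} X. Xu, \emph{Regularity results for a nonlinear elliptic-parabolic system with oscillating coefficients}, arXiv:1911.05863.

\bibitem{Yin94} H.-M. Yin, \emph{Global solutions of Maxwell's equations in an electromagnetic field with a temperature-dependent electrical conductivity}, European J. Appl. Math. 5 (1994), 57--64.

\bibitem{Yin97} H.-M. Yin, \emph{Regularity of solutions to Maxwell's system in quasi-stationary electromagnetic fields and applications}, Comm. Partial Differential Equations 22 (1997), 1029--1053.

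\bibitem{Yin98} H.-M. Yin, \emph{On Maxwell's equations in an electromagnetic field with the temperature effect}, SIAM J. Math. Anal. 29 (1998), 637--651.

\bibitem{YL} G. Yuan and Z. Liu, \emph{Existence and uniqueness of the $C^\alpha$ solution for the thermistor problem with mixed boundary value}, SIAM J. Math. Anal. 25 (1994), 1157--1166.

\end{thebibliography}

\end{document}
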